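\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}{Question}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cont{\mathfrak{c}}
\newcommand\supp{\operatorname{supp}}
\newcommand\cf{\operatorname{cf}}

\begin{document}
\title{Differential valuations on fields of generalized power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

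\begin{abstract}
We characterize the asymptotic couples of differential-valued fields with a given constant field, which removes the H-type hypothesis from a theorem of Kuhlmann and Leh\'ericy. We then determine, from the skeleton of $G$ alone, when the field $k((G))$ can be made a differential-valued field. In particular, this is possible for $k=\R$ and every $G$ if and only if there is no inaccessible cardinal. Finally, we determine the principal differential ranks and principal unfolded differential ranks of fields with asymptotic integration, and we realize all of them in models of the theory of transseries.\\

\emph{keywords:} differential-valued field, asymptotic couple, generalized power series, H-field, differential rank, stationary set
\end{abstract}

\section*{Introduction}

The logarithmic derivative of a differential-valued field induces a map $\psi$ on its value group $G$. The pair $(G,\psi)$ is called the asymptotic couple of the field, and it satisfies three simple axioms. The converse problem, to build a field from a pair satisfying these axioms, goes back to Rosenlicht, who solved it under additional assumptions on the pair (see \cite{Ros79,Ros81}). The natural candidate is the field of generalized power series $k((G))$. This leads to the following two questions, which were raised by Kuhlmann and Leh\'ericy in \cite{KL} (the first one for couples of H-type).

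\begin{Question}\label{q1}
Let $(G,\psi)$ be an asymptotic couple and $k$ a field of characteristic $0$. When is there a derivation making $k((G))$ a differential-valued field with asymptotic couple $(G,\psi)$?
\end{Question}

\begin{Question}\label{q2}
For which $k$ and $G$ is there some derivation making $k((G))$ a differential-valued field?
\end{Question}

Aschenbrenner and van den Dries constructed such derivations for H-couples of Hahn type over an ordered field $k$, first in the presence of a valuation basis \cite[Section 11]{AD05} and recently in general \cite[Section 4]{AD25}. Kuhlmann and Matusinski \cite{KM} gave criteria for extending a derivation from the fundamental monomials when $G$ is a Hahn product of copies of $\R$. The most general result known to us is \cite[Theorem 5.10]{KL}: if $(G,\psi)$ is of H-type, then the derivation of Question \ref{q1} exists if and only if every component of the valuation $\psi$ embeds into $(k,+)$. From this, \cite[Theorem 5.14]{KL} derives an answer to Question \ref{q2} for derivations of H-type, in terms of the existence of a suitable shift from the value chain of $G$ into $G$. (We use the numbering of the arXiv version of \cite{KL}.)

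Our first goal is to answer both questions without any restriction. Theorem \ref{mainA} says that the criterion of \cite{KL} is valid for all asymptotic couples. In particular, every asymptotic couple comes from a differential-valued field. We keep the formula for the derivation and the plan of the summability proof from \cite{AD05,KL}. The new point is that the axioms of an asymptotic couple already give the inequality for which the H-type hypothesis was used.

Most of the work goes into Question \ref{q2}. Theorem \ref{mainB} says that $k((G))$ can be made a differential-valued field if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] If $G$ has a smallest non-trivial convex subgroup $A$, then $A$ embeds into $(k,+)$.
\item[(C2)] If $A\subseteq A'$ are convex subgroups of $G$ with $A\cong\Z$ and $A'/A$ archimedean, then $|A'|\leq|k|$.
\item[(C3)] Let $\kappa>|k|$ be an inaccessible cardinal and $(H_\alpha)_{\alpha<\kappa}$ a continuous strictly increasing chain of convex subgroups of $G$, each of cardinality $<\kappa$. Then the set of $\alpha$ such that $G/H_\alpha$ has a smallest non-trivial convex subgroup is not stationary in $\kappa$.
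\end{enumerate}
Conditions (C1) and (C2) are automatic if $|k|\geq2^{\aleph_0}$, and (C3) is automatic if no inaccessible cardinal is $\leq|G|$. So $\R((G))$ is differential-valued for every group $G$ met in practice, although it need not carry any derivation of H-type (Example \ref{noH}). The same theorem tells us when the derivation can be chosen surjective. The three conditions depend only on $k$ and on the skeleton of $G$, and we show that no criterion of this kind exists for H-fields (Proposition \ref{noskeleton}).

Our second goal concerns the differential rank. By \cite[Theorem 5.23]{KL}, if $Q$ is a totally ordered set and $P$ is either $Q$ or a principal final segment of $Q$, then some H-field has principal differential rank $P$ and principal unfolded differential rank $Q$. The fields constructed there do not have asymptotic integration, and \cite[Remark 5.24]{KL} leaves the following open.

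\begin{Question}\label{q3}
Can the pair $(P,Q)$ be realized by a field with asymptotic integration?
\end{Question}

Theorem \ref{mainC} says that this is possible exactly when $P$ has a least element. In that case the pair is realized by a field $\R((G))$ with a surjective derivation of Hardy type, and also by an H-field which is elementarily equivalent to the field $\T$ of transseries. The last assertion relies on results of Aschenbrenner, van den Dries and van der Hoeven \cite{ADH}.

Section \ref{prelim} fixes the notation, and Section \ref{couples} contains some lemmas on asymptotic couples. Section \ref{series} deals with derivations on power series: we answer Question \ref{q1} in Section \ref{given}, prove that (C1)--(C3) are necessary in Section \ref{necessary} and sufficient in Section \ref{sufficient}, and compare with the H-type case in Section \ref{compare}. Question \ref{q3} is answered in Section \ref{rank}.

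\section{Preliminaries}\label{prelim}

All groups are abelian, $k$ is a field of characteristic $0$, $\N=\{0,1,2,\dots\}$ and $\cont:=2^{\aleph_0}$.

A \textbf{valuation} on a group $G$ is a map $w$ from $G^{\neq0}$ onto a totally ordered set $\Lambda$, extended by $w(0):=\infty$, such that $w(g+h)\geq\min(w(g),w(h))$ and $w(ng)=w(g)$ for all $n\in\Z\setminus\{0\}$. Its \textbf{components} are the torsion-free groups
\[B_\lambda:=\{g\mid w(g)\geq\lambda\}/\{g\mid w(g)>\lambda\}\qquad(\lambda\in\Lambda).\]
Hahn's embedding theorem (see \cite[Chapter 0]{Kuhlmann} or \cite[Theorem 5.1]{KL}), applied to $\Q\otimes G$, gives an additive map $g\mapsto(g_\lambda)_\lambda$ from $G$ to $\prod_\lambda\Q\otimes B_\lambda$ such that, for $g\neq0$, the set $\{\lambda\mid g_\lambda\neq0\}$ is well-ordered with minimum $w(g)$.

From now on $G$ is an ordered group. Its natural valuation $v_G:G^{\neq0}\to\Gamma$ is given by $v_G(g)<v_G(h)$ if and only if $n|h|<|g|$ for all $n\in\N$. For $\gamma\in\Gamma$ we fix $e_\gamma>0$ with $v_G(e_\gamma)=\gamma$, and we consider the convex subgroups
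\[G^\gamma:=\{g\mid v_G(g)\geq\gamma\},\qquad G_\gamma:=\{g\mid v_G(g)>\gamma\}.\]
The quotient $G^\gamma/G_\gamma$ is archimedean, so it has cardinality at most $\cont$. The chain $\Gamma$ together with these quotients is the \textbf{skeleton} of $G$. For a convex subgroup $H$, the group $G/H$ has a smallest non-trivial convex subgroup if and only if $H=G_\gamma$ for some $\gamma$.

We write $K:=k((G))$ for the field of series $a=\sum_ga_gt^g$ with coefficients in $k$ and well-ordered support. It always carries the valuation $v(a):=\min\supp(a)$. If $k$ is ordered, then $K$ is ordered by the sign of the leading coefficient. For $X\subseteq G$, let $k((X))$ be the space of series with support in $X$. If $X$ contains a strictly increasing sequence indexed by an infinite cardinal $\nu$, then
\begin{equation}\label{size}
\dim_\Q k((X))=|k((X))|\geq2^\nu.
\end{equation}
A family of series is \textbf{summable} if the union of the supports is well-ordered and each $g$ lies in only finitely many supports. Summable families can be regrouped and multiplied termwise. A $k$-linear map is \textbf{strongly linear} if it preserves summable families and their sums.

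Let $(F,v)$ be a valued field of residue characteristic $0$ with a derivation $D$, and put $a^\dagger:=D(a)/a$. It is \textbf{pre-differential-valued} if $v(D(a))>v(b^\dagger)$ whenever $v(a)\geq0$ and $0<v(b)<\infty$. It is \textbf{differential-valued} \cite{Ros80} if moreover every element of the valuation ring is congruent to a constant modulo the maximal ideal. An \textbf{H-field} \cite{AD02} is an ordered differential-valued field whose valuation ring is the convex hull of the constants and in which $D(a)>0$ for every $a$ greater than all constants.

Finally, a cardinal $\kappa$ is \textbf{inaccessible} if it is regular and uncountable and $2^\nu<\kappa$ for all $\nu<\kappa$. A subset of a regular uncountable cardinal is \textbf{stationary} if it meets every closed unbounded subset. Fodor's lemma says that a map $r$ on a stationary set with $r(\alpha)<\alpha$ is constant on a stationary subset (see \cite[Chapter 8]{Jech}). A chain $(H_\alpha)$ is \textbf{continuous} if $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$ for all limit ordinals $\alpha$.

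\section{Asymptotic couples}\label{couples}

An \textbf{asymptotic couple} is a pair $(G,\psi)$, where $\psi$ is a valuation on the ordered group $G$ whose value set $\Psi$ is an ordered subset of $G$, such that
\begin{equation}\tag{AC}\label{AC}
\psi(g)<\psi(h)+|h|\qquad\text{for all }g,h\in G^{\neq0}.
\end{equation}
It is of \textbf{H-type} if $g\leq h<0$ implies $\psi(g)\leq\psi(h)$; in that case $\psi$ is constant on archimedean classes. It is of \textbf{Hardy type} if moreover $\psi$ takes different values on different classes. We put $D_G(g):=g+\psi(g)$ for $g\neq0$, and we say that $(G,\psi)$ has \textbf{asymptotic integration} if $D_G:G^{\neq0}\to G$ is surjective. Every pre-differential-valued field has an asymptotic couple, given by $\psi(v(a))=v(a^\dagger)$, and we apply the same terms to the field and to its derivation. H-fields are of H-type.

In this section $(G,\psi)$ is an arbitrary asymptotic couple. By \cite[Proposition 2.3]{AD02}, the map $D_G$ is strictly increasing, and $v_G(\psi(g)-\psi(h))>v_G(g-h)$ for distinct $g,h\neq0$. In particular,
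\begin{equation}\label{contract}
\psi(g)-\psi(h)\in G_\gamma\qquad\text{for all non-zero }g,h\in G^\gamma.
\end{equation}
The next observation replaces the H-type hypothesis in \cite[Lemma 5.3]{KL}.

\begin{Lem}\label{key}
Let $g,h,\mu\in G$ and $\lambda\in\Psi$. If $g<h$ and $h+\mu\leq g+\lambda$, then $\mu<\psi(h-g)$.
\end{Lem}
\begin{proof}
By \eqref{AC}, we have $\mu+(h-g)\leq\lambda<\psi(h-g)+(h-g)$.
\end{proof}

We also need a sufficient and a necessary condition for asymptotic integration. The first one is standard (compare \cite[Section 9.2]{ADH}).

\begin{Lem}\label{integral}
Let $a\in G$ and $\lambda\in\Psi$ satisfy $a\neq\lambda$ and $\psi(a-\lambda)\leq\lambda$. Then $a\in D_G(G^{\neq0})$.
\end{Lem}
\begin{proof}
Put $\mu:=\psi(a-\lambda)$. It suffices to show that $\psi(a-\mu)=\mu$, since then $a=D_G(a-\mu)$. This is clear if $\mu=\lambda$. If $\mu<\lambda$, then Lemma \ref{key} with $g=0$ and $h=\lambda-\mu$ gives $\psi(\lambda-\mu)>\mu$. Hence $a-\mu=(a-\lambda)+(\lambda-\mu)$ has $\psi$-value $\mu$.
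\end{proof}

\begin{Def}
A \textbf{thread} in $G$ is a family $(x_\gamma)_{\gamma\in\Gamma}$ such that $x_\delta\in x_\gamma+G_\gamma$ whenever $\gamma\leq\delta$. A \textbf{limit} of the thread is an element of $G$ lying in every coset $x_\gamma+G_\gamma$. We call $G$ \textbf{complete} if every thread has a limit.
\end{Def}

If $\Gamma$ is empty or has a maximum, then $G$ is complete. Otherwise this is Cauchy completeness for the order topology.

\begin{Lem}\label{incomplete}
If $(G,\psi)$ has asymptotic integration, then $G$ is not complete.
\end{Lem}
\begin{proof}
By \eqref{contract}, the family $(\psi(e_\gamma))_\gamma$ is a thread. Suppose that it has a limit $a$. Write $a=h+\psi(h)$ and put $\gamma:=v_G(h)$. Then $a$ and $\psi(h)$ both lie in $\psi(e_\gamma)+G_\gamma$, so $h\in G_\gamma$, which is absurd.
\end{proof}

\section{Derivations on power series}\label{series}

\subsection{Derivations with a prescribed asymptotic couple}\label{given}

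Let $(G,\psi)$ be an asymptotic couple. A strongly linear derivation on $K$ is determined by the logarithmic derivatives of the monomials $t^g$, so we start from these.

\begin{Def}
A \textbf{lift} of $\psi$ over $k$ is an additive map $L:G\to k((\Psi))$ such that $v(L(g))=\psi(g)$ for all $g\neq0$.
\end{Def}

Note that a lift is injective.

\begin{Lem}\label{summable}
Let $L$ be a lift of $\psi$ and let $E\subseteq G$ be well-ordered. Then the family $(t^gL(g))_{g\in E}$ is summable.
\end{Lem}
\begin{proof}
If one of the two conditions for summability fails, then there are pairwise distinct pairs $(g_n,\lambda_n)$, $n\in\N$, such that $g_n\in E$, $\lambda_n\in\supp L(g_n)$ and $(g_n+\lambda_n)_n$ is non-increasing. Since $E$ is well-ordered, we may pass to a subsequence and assume that $(g_n)_n$ is non-decreasing. Then $(\lambda_n)_n$ is strictly decreasing.

We claim that $\lambda_n\in\supp L(g_0)$ for all $n$. This is clear if $g_n=g_0$. If $g_n>g_0$, then Lemma \ref{key} applies because $\lambda_0\in\Psi$, and it gives
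\[\lambda_n<\psi(g_n-g_0)=v(L(g_n)-L(g_0)).\]
So $L(g_n)$ and $L(g_0)$ have the same coefficient at $\lambda_n$, which proves the claim. But $\supp L(g_0)$ is well-ordered, a contradiction.
\end{proof}

\begin{Prop}\label{derivation}
Let $L$ be a lift of $\psi$. The formula
\begin{equation}\label{formula}
D\Big(\sum_ga_gt^g\Big):=\sum_ga_gt^gL(g)
\end{equation}
defines a strongly linear derivation on $K$, and $(K,v,D)$ is a differential-valued field with constant field $k$ and asymptotic couple $(G,\psi)$. Moreover:
\begin{enumerate}[(i)]
\item If $(G,\psi)$ has asymptotic integration, then $D$ is surjective.
\item If $k$ is ordered and $L(g)>0$ for all $g<0$, then $K$ is an H-field.
\end{enumerate}
\end{Prop}
\begin{proof}
By Lemma \ref{summable}, $D$ is well defined. Applying the lemma to the union of the supports of a summable family shows that $D$ is strongly linear. The Leibniz rule holds for monomials because $L$ is additive, and it extends to $K$ by strong linearity.

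Let $a\neq0$ with $g:=v(a)\neq0$. For $h\neq0$ we have $v(t^hL(h))=D_G(h)$, and $D_G$ is strictly increasing. Hence $D(a)$ has the same leading term as $a_gt^gL(g)$, and
\[v(D(a))=g+\psi(g).\]
Applying this to $a-a_0$, we see that the constant field is $k$. We also see that, if $v(a)\geq0$, then either $D(a)=0$ or $v(D(a))=h+\psi(h)$ for some $h>0$. In both cases $v(D(a))>\Psi$, by \eqref{AC}. So $K$ is differential-valued with asymptotic couple $(G,\psi)$. The description of the leading term of $D(a)$ also gives (ii).

Statement (i) is an instance of a theorem of F.-V. Kuhlmann \cite{FVK}; we recall the argument. The valued vector space $K_0:=k((G^{\neq0}))$ is spherically complete. Since $D_G$ is an order isomorphism onto $G$, so is $D(K_0)$. Given $b\in K$, we can therefore choose $a\in K_0$ with $v(b-D(a))$ maximal. If $b\neq D(a)$, then $v(b-D(a))=D_G(g)$ for some $g\neq0$, and adding a suitable multiple of $t^g$ to $a$ increases this value. Hence $b=D(a)$.
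\end{proof}

We can now answer Question \ref{q1}.

\begin{Thm}\label{mainA}
For an arbitrary asymptotic couple $(G,\psi)$ and a field $k$ of characteristic $0$, the following are equivalent:
\begin{enumerate}[(1)]
\item Every component of the valuation $\psi$ embeds into $(k,+)$.
\item $\psi$ has a lift over $k$.
\item There is a strongly linear derivation on $k((G))$ making it a differential-valued field with constant field $k$ and asymptotic couple $(G,\psi)$.
\item $(G,\psi)$ is the asymptotic couple of a pre-differential-valued field with residue field $k$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (1) and choose $\Q$-linear injections $u_\lambda:\Q\otimes B_\lambda\to k$ for $\lambda\in\Psi$. If $g\mapsto(g_\lambda)_\lambda$ is given by Hahn's embedding theorem for $\psi$, then $L(g):=\sum_\lambda u_\lambda(g_\lambda)t^\lambda$ is a lift. This proves (2). Proposition \ref{derivation} shows that (2) implies (3), and (3) clearly implies (4).

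Let $F$ be a field as in (4), let $\lambda\in\Psi$, and take $b\in F$ with $v(b)=\lambda$. If $v(u)=0$, then $v(u^\dagger)>\Psi$. Hence sending $v(a)$ to the residue of $a^\dagger/b$ defines an additive map from $\{g\mid\psi(g)\geq\lambda\}$ to $k$. Its kernel is $\{g\mid\psi(g)>\lambda\}$, which gives (1).
\end{proof}

Taking $k$ with $\dim_\Q k\geq|G|$, we obtain:

\begin{Cor}
Every asymptotic couple is the asymptotic couple of a spherically complete differential-valued field.
\end{Cor}

\subsection{Three obstructions}\label{necessary}

We turn to Question \ref{q2}. By Theorem \ref{mainA}, we have to decide whether $G$ carries a map $\psi$ such that $(G,\psi)$ is an asymptotic couple and $\psi$ has a lift over $k$.

\begin{Prop}\label{obstructions}
If $(G,\psi)$ is an asymptotic couple and $\psi$ has a lift $L$ over $k$, then (C1), (C2) and (C3) hold.
\end{Prop}
\begin{proof}
If $A$ is the smallest non-trivial convex subgroup of $G$, then $\psi$ is constant on $A^{\neq0}$ by \eqref{contract}. So $A$ embeds into a component of $\psi$, and (C1) follows from Theorem \ref{mainA}.

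For any $h>0$, we may replace $\psi$ by $\psi-\psi(h)$ and $L$ by $t^{-\psi(h)}L$. After this normalization, we have $\psi(h)=0$, and $\Psi<h$ by \eqref{AC}.

Let $A\subseteq A'$ be as in (C2), and normalize at the positive generator $h$ of $A$. Then $\Psi\leq0$. For non-zero $g\in A'$, we have $\psi(g)\in A$ by \eqref{contract}. So the support of $L(g)$ lies in the finite interval $[\psi(g),0]$ of $A$. Thus $L$ maps $A'$ injectively into the polynomial ring $k[t^{-h}]$, and $|A'|\leq|k|$.

Let $\kappa$ and $(H_\alpha)$ be as in (C3), and normalize at some positive $h\in H_1$. Suppose that there is a stationary set of $\alpha$ for which $H_\alpha=G_{\gamma(\alpha)}$ with $\gamma(\alpha)\in\Gamma$. We may assume that these $\alpha$ are limit ordinals. The elements $g_\alpha:=e_{\gamma(\alpha)}$ are pairwise distinct, and $\psi(g_\alpha)=\psi(g_\alpha)-\psi(h)\in H_\alpha$ by \eqref{contract}. By continuity, $\psi(g_\alpha)$ lies in some $H_\beta$ with $1\leq\beta<\alpha$. By Fodor's lemma, the same $\beta$ works for $\kappa$ many $\alpha$. For these $\alpha$ we have
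\[\supp L(g_\alpha)\subseteq[\psi(g_\alpha),h]\subseteq H_\beta.\]
Since $L$ is injective, it follows that $\kappa\leq|k((H_\beta))|\leq|k|^{|H_\beta|}$. This contradicts the inaccessibility of $\kappa$.
\end{proof}

\subsection{Fields of power series admitting a differential valuation}\label{sufficient}

For the converse, we construct $L$ first and then define $\psi:=v\circ L$. We cut $\Gamma$ into convex pieces, and we embed the part of $G$ belonging to a piece into a space $k((Z))$, where $Z$ is a coset of a smaller convex subgroup. This is easy as long as the size of $k((G_\gamma))$ does not change with $\gamma$. The levels where it jumps are handled by the following lemma, a variant of a standard argument on regressive functions.

\begin{Lem}\label{regressive}
Let $(m_\xi)_{\xi<\theta}$ be a strictly increasing sequence of infinite cardinals and let $S\subseteq\theta\setminus\{0\}$. Assume that $S\cap\kappa$ is not stationary in $\kappa$ whenever $\kappa\leq\theta$ is a regular uncountable cardinal with $m_\xi<\kappa$ for all $\xi<\kappa$. Then there is a map $r:S\to\theta$ such that $r(\xi)<\xi$ for all $\xi\in S$ and $|r^{-1}(\eta)|\leq m_\eta$ for all $\eta<\theta$.
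\end{Lem}
\begin{proof}
We show by induction on $\beta\leq\theta$ that, for every $\alpha<\beta$, there is a map $S\cap(\alpha,\beta)\to[\alpha,\beta)$ with these two properties. The lemma is the case $\alpha=0$, $\beta=\theta$. Note that $\eta\leq m_\eta$ for all $\eta$.

Assume first that $|\beta|\leq m_\eta$ for some $\eta\in[\alpha,\beta)$. If $\eta>\alpha$, we use the induction hypothesis on $(\alpha,\eta)$, and we send $\eta$ to $\alpha$ in case $\eta\in S$. We send all of $S\cap(\eta,\beta)$ to $\eta$. This map is as required.

Otherwise $\eta\leq m_\eta<|\beta|$ for all $\eta<\beta$, so $\beta$ is an uncountable cardinal. We choose a closed unbounded set $C\subseteq\beta$ with minimum $\alpha$ as follows. If $\beta$ is regular, the assumption allows us to take $C\cap S\subseteq\{\alpha\}$. If $\beta$ is singular, we take $\eta\in(\alpha,\beta)$ with $\eta\geq\cf\beta$ and a closed unbounded set $C_0\subseteq(\eta,\beta)$ of cardinality $\cf\beta$, and we put $C:=\{\alpha,\eta\}\cup C_0$. Now apply the induction hypothesis to each interval $(c,c')$ between consecutive elements of $C$. The resulting maps have their values in the pairwise disjoint intervals $[c,c')$, and together they define $r$ outside $C$. This finishes the regular case. In the singular case, we also send $\eta$ to $\alpha$ if $\eta\in S$, and we send $S\cap C_0$ to $\eta$. The bounds on the fibres are preserved because $|C_0|\leq m_\eta$.
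\end{proof}

Let $\Gamma^\circ:=\{\gamma\in\Gamma\mid G_\gamma\neq\{0\}\}$, which is $\Gamma$ without its maximum if there is one. For $\gamma\in\Gamma^\circ$ put
\[s(\gamma):=|k((G_\gamma))|.\]
By \eqref{size}, this is also the dimension of $k((G_\gamma))$ over $\Q$. It is at least $\max(|k|,\cont,|G_\gamma|)$, hence at least $|G^\gamma|$. The map $s$ is non-increasing. Let $(m_\xi)_{\xi<\theta}$ enumerate its values in increasing order, and put $\Gamma_\xi:=s^{-1}(m_\xi)$. The sets $\Gamma_\xi$ are convex, they partition $\Gamma^\circ$, and $\Gamma_\xi<\Gamma_\eta$ for $\eta<\xi$. We fix $\delta_\xi\in\Gamma_\xi$ for each $\xi$, and we set
\[S:=\{\xi\mid0<\xi<\theta\text{ and }\Gamma_\xi\text{ has a maximum}\}.\]

\begin{Lem}\label{blocks}
\begin{enumerate}[(i)]
\item The group $U_\xi:=\bigcup_{\gamma\in\Gamma_\xi}G^\gamma$ has cardinality at most $m_\xi$.
\item If (C3) holds, then $(m_\xi)_{\xi<\theta}$ and $S$ satisfy the assumption of Lemma \ref{regressive}.
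\end{enumerate}
\end{Lem}
\begin{proof}
(i) Put $m:=m_\xi$. Each $G^\gamma$ in the union has cardinality at most $m$, so it suffices to show that $\Gamma_\xi$ has a coinitial subset of cardinality at most $m$. If not, then $\Gamma_\xi$ contains a strictly decreasing sequence $(\gamma_i)_{i\leq m}$. Then $(e_{\gamma_i})_{i<m}$ is a strictly increasing sequence in $G_{\gamma_m}$, and \eqref{size} gives $m=s(\gamma_m)\geq2^m$, which is absurd.

(ii) Let $\kappa\leq\theta$ be regular and uncountable with $m_\xi<\kappa$ for all $\xi<\kappa$. For every infinite cardinal $\nu<\kappa$, the sequence $(e_{\delta_\xi})_{\xi<\nu}$ is strictly increasing in $G_{\delta_\nu}$, so $2^\nu\leq m_\nu<\kappa$. Thus $\kappa$ is inaccessible, and $|k|\leq m_0<\kappa$. The convex subgroups $H_\xi:=\{g\mid v_G(g)>\Gamma_\xi\}$, $\xi<\kappa$, form a continuous strictly increasing chain, and $|H_\xi|\leq|U_\xi|<\kappa$. For $\xi\in S\cap\kappa$ we have $H_\xi=G_{\max\Gamma_\xi}$. By (C3), $S\cap\kappa$ is not stationary.
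\end{proof}

\begin{Prop}\label{construction}
Assume (C1), (C2) and (C3). Then there is an asymptotic couple $(G,\psi)$ such that $\psi$ has a lift over $k$. If $G$ is not complete, then we can choose it with asymptotic integration.
\end{Prop}
\begin{proof}
We fix a thread $(x_\gamma)_\gamma$. If $G$ is complete, we take $x_\gamma=0$ for all $\gamma$. Otherwise we take a thread without a limit. For $\delta\in\Gamma^\circ$ put
\[X_\delta:=x_\delta-e_\delta+G_\delta,\qquad Y_\delta:=x_\delta-2e_\delta+G_\delta.\]
Then $Y_\delta<X_\delta<x_\delta+G_\delta$, and $X_{\delta'}\cup Y_{\delta'}\subseteq x_\delta+G_\delta$ for $\delta'>\delta$. Both $k((X_\delta))$ and $k((Y_\delta))$ have dimension $s(\delta)$ over $\Q$.

\emph{Step 1: cells and regions.} We partition $\Gamma$ into convex sets, called cells, and we assign to each cell a subset of $G$, called its region. There are three types of cells.
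\begin{enumerate}[(a)]
\item For each $\xi<\theta$, choose a well-ordered cofinal subset $W_\xi$ of $\Gamma_\xi$. If $\gamma\in\Gamma_\xi$ is not the maximum of $\Gamma_\xi$, let $f(\gamma)$ be the least element of $W_\xi$ greater than $\gamma$. The map $f$ is non-decreasing. Each non-empty fibre $f^{-1}(\delta)$ is a cell, with region $X_\delta$.
\item Let $r$ be given by Lemmas \ref{regressive} and \ref{blocks}. For $\xi\in S$, the set $\{\max\Gamma_\xi\}$ is a cell, with region $Y_\delta$ for $\delta:=\delta_{r(\xi)}$.
\item If $\gamma_0:=\max\Gamma$ exists, then $\{\gamma_0\}$ is a cell, with region $\{0\}$. If $\gamma_1:=\max\Gamma_0$ exists, then so does $\gamma_0$, and $A:=G_{\gamma_1}=G^{\gamma_0}$ is the smallest non-trivial convex subgroup of $G$. In that case $\{\gamma_1\}$ is a cell, with region $A^{<0}$.
\end{enumerate}
In (a) and (b), the index $\delta$ is greater than every element of the cell. Cells of type (c) only occur if $\Gamma$ has a maximum, in which case the thread is zero. Distinct regions are disjoint, and only cells of type (b) can share a region. We will use two properties, which follow directly from the definitions.
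\begin{enumerate}
\item[(R1)] If a cell contains an element $\geq\gamma$, then its region is contained in $x_\gamma+G_\gamma$.
\item[(R2)] If $\lambda$ lies in a region, then $\lambda+G_\gamma\leq x_\gamma+G_\gamma$ in $G/G_\gamma$ for every $\gamma\in\Gamma$.
\end{enumerate}
For (R2) and $\lambda\in X_\delta\cup Y_\delta$, note that $\lambda<x_\gamma$ if $\delta\leq\gamma$, and $\lambda\in x_\gamma+G_\gamma$ if $\delta>\gamma$.

\emph{Step 2: the regions are large enough.} For $g\neq0$, let $w(g)$ be the cell containing $v_G(g)$. Then $w$ is a valuation on $G$; let $B_I$ be its component at the cell $I$. For a region $Z$, let $V_Z$ be the direct sum of the spaces $\Q\otimes B_I$ over the cells $I$ with region $Z$. We claim that $\dim_\Q V_Z\leq\dim_\Q k((Z))$.

If $Z=X_\delta$ with $\delta\in\Gamma_\xi$, then there is only one cell $I$, and $B_I$ is a subquotient of $U_\xi$. So $\dim V_Z\leq m_\xi=s(\delta)$ by Lemma \ref{blocks}(i). If $Z=Y_{\delta_\eta}$, then there are at most $m_\eta$ cells, each with an archimedean component. So $\dim V_Z\leq m_\eta\cdot\cont=s(\delta_\eta)$. If $Z=\{0\}$, the claim is (C1). Finally let $Z=A^{<0}$, so that $V_Z=\Q\otimes(G^{\gamma_1}/A)$. If $A\cong\Z$, then $\dim V_Z\leq|k|$ by (C2), and $\dim k((Z))\geq|k|$ because $Z$ is infinite. If not, then $A$ is densely ordered, so $\dim k((Z))\geq\cont\geq\dim V_Z$ by \eqref{size}. This proves the claim. We choose $\Q$-linear injections $\iota_Z:V_Z\to k((Z))$.

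\emph{Step 3: the couple.} Let $g\mapsto(g_I)_I$ be given by Hahn's embedding theorem for $w$. For a given $g$, the cells $I$ with $g_I\neq0$ form a well-ordered set. The cells of types (b) and (c) form an anti-well-ordered set, so only finitely many of them have $g_I\neq0$. In particular, the coordinates $g_I$ with region $Z$ define an element $g_Z\in V_Z$. On cells of type (a), the assignment of regions is strictly increasing. Hence
\[L(g):=\sum_Z\iota_Z(g_Z)\]
has well-ordered support. The summands have disjoint supports, so $L:G\to K$ is additive and injective. Therefore $\psi:=v\circ L$ is a valuation on $G$.

Let $h\neq0$ and $\gamma:=v_G(h)$. Then $\psi(h)$ lies in the region of a cell $I\geq w(h)$, so (R1) gives
\begin{equation}\label{near}
\psi(h)\in x_\gamma+G_\gamma.
\end{equation}
By (R2) and \eqref{near}, for every $g\neq0$ we have, in $G/G_\gamma$,
\[\psi(g)+G_\gamma\ \leq\ x_\gamma+G_\gamma\ <\ \psi(h)+|h|+G_\gamma.\]
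This proves \eqref{AC}. Deleting from each $L(g)$ the terms whose exponent is not in $\Psi$ gives a lift of $\psi$.

\emph{Step 4: asymptotic integration.} Assume that the thread has no limit, and let $a\in G$. Choose $\gamma$ with $a-x_\gamma\notin G_\gamma$, and let $I$ be the cell containing $v_G(a-x_\gamma)$. Its region $Z$ is $X_\delta$ or $Y_\delta$ for some $\delta$. Put $\lambda:=\psi(e_{\max(\gamma,\delta)})$. By \eqref{near}, $\lambda$ lies in both $x_\gamma+G_\gamma$ and $x_\delta+G_\delta$. The first fact gives $a\neq\lambda$ and $w(a-\lambda)=I$, so the support of $L(a-\lambda)$ meets $Z$. The second gives $Z<\lambda$. Hence $\psi(a-\lambda)<\lambda$, and $a\in D_G(G^{\neq0})$ by Lemma \ref{integral}.
\end{proof}

This gives our answer to Question \ref{q2}.

\begin{Thm}\label{mainB}
Let $k$ be a field of characteristic $0$ and $G$ an ordered abelian group.
\begin{enumerate}[(i)]
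\item There is a derivation making $(k((G)),v)$ a differential-valued field if and only if (C1), (C2) and (C3) hold.
\item There is a surjective such derivation if and only if (C3) holds and $G$ is not complete.
\end{enumerate}
In both cases the derivation can be chosen strongly linear with constant field $k$.
\end{Thm}
\begin{proof}
Statement (i) follows from Theorem \ref{mainA} and Propositions \ref{obstructions} and \ref{construction}. If $G$ is not complete, then $\Gamma$ has no maximum, so (C1) and (C2) are vacuous. The conditions in (ii) are therefore sufficient by Propositions \ref{construction} and \ref{derivation}(i). Conversely, let $D$ be a surjective derivation as in (i). For $g\in G$, write $t^g=D(b)$. After subtracting a constant from $b$, we may assume $v(b)\neq0$, and then $g=D_G(v(b))$. So $G$ is not complete, by Lemma \ref{incomplete}.
\end{proof}

For an ordinal $\kappa$, let $\Z^{(\kappa)}:=\bigoplus_{\alpha<\kappa}\Z$, ordered by the sign of the last non-zero coordinate. Its convex subgroups $\Z^{(\alpha)}$, $\alpha<\kappa$, form a continuous chain, and each quotient $\Z^{(\kappa)}/\Z^{(\alpha)}$ has a smallest non-trivial convex subgroup. So (C3) fails for $\Z^{(\kappa)}$ if $\kappa>|k|$ is inaccessible.

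\begin{Cor}\label{large}
Assume $|k|\geq\cont$. If there is no inaccessible cardinal $\kappa$ with $|k|<\kappa\leq|G|$, then $k((G))$ can be made a differential-valued field. Moreover, $\R((G))$ can be made a differential-valued field for every $G$ if and only if there is no inaccessible cardinal.
\end{Cor}
\begin{proof}
The groups $A$ and $A'$ in (C1) and (C2) have cardinality at most $\cont\leq|k|=\dim_\Q k$, so these two conditions hold. A chain as in (C3) forces $\kappa\leq|G|$. For the last statement, use the groups $\Z^{(\kappa)}$.
\end{proof}

\begin{Rem}
None of the three conditions can be dropped. For $k=\Q$, the group $\R$ violates only (C1), and the lexicographic product $\R\times\Z$ violates only (C2). If $\kappa$ is inaccessible, then $\Z^{(\kappa)}$ violates only (C3). The lexicographic product $\R\times\Q$ satisfies all three.
\end{Rem}

\subsection{Comparison with derivations of H-type}\label{compare}

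The fields given by Theorem \ref{mainB} cannot all be obtained from couples of H-type.

\begin{Ex}\label{noH}
Let $G:=\Z^{(\cont^+)}$, with standard basis $(b_\alpha)_{\alpha<\cont^+}$. By Corollary \ref{large}, $\R((G))$ can be made a differential-valued field. Suppose that this can be done with a couple $(G,\psi)$ of H-type. Translating $\psi$, we may assume $\psi(b_0)=0$, and then $\psi(b_\alpha)\in\Z^{(\alpha)}$ by \eqref{contract}. Each $\Z^{(\beta)}$ with $\beta<\cont^+$ has at most $\cont$ elements. So Fodor's lemma gives a $\lambda$ with $\psi(b_\alpha)=\lambda$ for $\cont^+$ many $\alpha$. As $\psi$ is constant on archimedean classes, these $b_\alpha$ have distinct images in $B_\lambda$. Thus $B_\lambda$ does not embed into $\R$, contradicting Theorem \ref{mainA}.
\end{Ex}

Conditions (C1)--(C3) depend only on $k$ and the skeleton of $G$. For (C3), note that convex subgroups correspond to final segments of $\Gamma$, and that for inaccessible $\kappa$ a convex subgroup has cardinality $<\kappa$ if and only if its final segment does. It is natural to ask for a similar criterion for H-fields. By \cite[Corollary 5.20]{KL}, $(\R((G)),v)$ can be made an H-field if and only if
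\begin{equation}\label{shift}
\text{there is a strictly increasing }\sigma:\Gamma\to G^{\leq0}\text{ with }\sigma(\gamma)\in G_\gamma\text{ for all }\gamma.
\end{equation}
We show that this cannot be expressed in terms of the skeleton. The proof uses the diagonal method of Dushnik and Miller \cite{DM}.

\begin{Prop}\label{noskeleton}
There are two divisible ordered groups with the same skeleton, exactly one of which satisfies \eqref{shift}.
\end{Prop}
\begin{proof}
Let $(F_\beta)_{\beta<\cont}$ list the monotone maps $\R\to[-\infty,\infty]$. Choose distinct reals $y_\alpha$, $\alpha<\cont$, recursively so that for all $\beta,\eta<\alpha$, the number $y_\alpha$ is neither $F_\beta(y_\eta)$ nor the only preimage of $y_\eta$ under $F_\beta$. Put $\Lambda:=\{y_\alpha\mid\alpha<\cont\}$.

We claim that a monotone map $f$ from a subset of $\Lambda$ to $\Lambda$ without fixed points has fewer than $\cont$ values. Indeed, $f$ extends to some $F_\beta$, and only countably many values of $F_\beta$ have more than one preimage. If $f$ had $\cont$ values, we would find distinct $\alpha,\eta>\beta$ such that $y_\alpha$ is the only preimage of $y_\eta$ under $F_\beta$. This contradicts the choice of the later of these two points.

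Let $\Gamma$ be $\Lambda$ followed by a copy of $\N$. Consider the Hahn product of copies of $\Q$ over $\Gamma$, with unit vectors $e_\gamma$, and its subgroup of elements with finite support. They have the same skeleton. Let $(q_n)_n$ enumerate $\Q$. The Hahn product satisfies \eqref{shift}, with
\[\sigma(y):=-e_0+\sum_{q_n<y}e_{n+1}\quad(y\in\Lambda),\qquad\sigma(n):=-e_{n+1}\quad(n\in\N).\]
Suppose that the subgroup satisfies \eqref{shift} with some $\sigma$. Since $\cont$ has uncountable cofinality, there is $E\subseteq\Lambda$ of cardinality $\cont$ such that, for $y\in E$,
\[\sigma(y)=c_1e_{f_1(y)}+\dots+c_ne_{f_n(y)}+b,\qquad y<f_1(y)<\dots<f_n(y)\text{ in }\Lambda,\]
where $n$, the non-zero rationals $c_i$ and the element $b$ with support in the copy of $\N$ do not depend on $y$. Let $i\geq0$ be maximal such that $f_1,\dots,f_i$ are constant on a subset of $E$ of cardinality $\cont$, and replace $E$ by this subset. As $\sigma$ is injective, we have $i<n$. The map $f_{i+1}$ is monotone on $E$ because $\sigma$ is increasing. Its fibres have cardinality $<\cont$, and only countably many of them have more than one point. So it has $\cont$ values, contradicting the claim.
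\end{proof}

\section{The differential rank of fields with integration}\label{rank}

We recall the definitions from \cite{KL}, at the level of the asymptotic couple (see \cite[Theorem 4.3 and Definition 4.12]{KL}). Given $\phi:G^{\neq0}\to G$, a convex subgroup $H$ is \textbf{$\phi$-compatible} if $g\in H\Leftrightarrow\phi(g)\in H$ for all $g\neq0$. It is \textbf{$\phi$-principal} if it is the smallest $\phi$-compatible convex subgroup containing some given non-zero element. For $h\neq0$ put $\psi_h:=\psi-\psi(h)$. The \textbf{principal differential rank} is the set $P(G,\psi)$ of $\psi$-principal subgroups. The \textbf{principal unfolded differential rank} is the set $Q(G,\psi)$ of subgroups which are $\psi_h$-principal for some $h\neq0$. Both are ordered by inclusion, and the first is a final segment of the second \cite[Proposition 4.15]{KL}. A couple, or a field with this couple, \textbf{realizes} $(P,Q)$ if some order isomorphism $Q(G,\psi)\to Q$ maps $P(G,\psi)$ onto $P$.

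\subsection{The ranks of a couple with asymptotic integration}

In this subsection $(G,\psi)$ has asymptotic integration, and $c\neq0$ is the unique element with $c+\psi(c)=0$.

\begin{Lem}\label{least}
Every non-trivial $\psi$-compatible convex subgroup contains $c$. Hence $P(G,\psi)$ has a least element.
\end{Lem}
\begin{proof}
Let $H$ be a convex subgroup with $c\notin H$ and let $0\neq h\in H$. Put $\gamma:=v_G(c)$, so that $H\subseteq G_\gamma$. By \eqref{contract}, $\psi(h)\in-c+G_\gamma$, hence $\psi(h)\notin H$. So $H$ is not compatible. The intersection of all compatible convex subgroups containing $c$ is then the least element of $P(G,\psi)$.
\end{proof}

Assume now that $(G,\psi)$ is of H-type. For $g\neq0$ define $\chi(g)$ by $D_G(\chi(g))=\psi(g)$, that is,
\[\chi(g)=\psi(g)-\psi(\chi(g)).\]
By \eqref{AC} we have $\chi(g)<0$. Since $D_G$ is strictly increasing, $\chi$ induces a non-decreasing map $\zeta:\Gamma\to\Gamma$ with $\zeta(v_G(g))=v_G(\chi(g))$. By \eqref{contract}, we have $\zeta(\gamma)>\gamma$ for all $\gamma$, and
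\begin{equation}\label{zeta}
v_G(h)\geq\zeta(v_G(g))\ \Longrightarrow\ v_G(\psi_h(g))=\zeta(v_G(g))\qquad(g,h\neq0),
\end{equation}
because $\psi_h(g)=\chi(g)+\psi_h(\chi(g))$. Write $\gamma\approx\delta$ if $\zeta^n(\gamma)\geq\delta$ and $\zeta^n(\delta)\geq\gamma$ for some $n$. This is an equivalence relation with convex classes. The next lemma is essentially \cite[Propositions 4.15 and 4.19]{KL}; we include a direct proof.

\begin{Lem}\label{classes}
There is an order-reversing bijection from $\Gamma/{\approx}$ onto $Q(G,\psi)$ under which $P(G,\psi)$ corresponds to the classes less than or equal to the class of $v_G(c)$.
\end{Lem}
\begin{proof}
Call a convex subgroup $H$ saturated if $\chi(g)\in H$ implies $g\in H$. The smallest saturated convex subgroup containing $e_\gamma$ is
\[H(\gamma):=\{0\}\cup\{g\neq0\mid\zeta^n(v_G(g))\geq\gamma\text{ for some }n\},\]
and $H(\gamma)=H(\delta)$ if and only if $\gamma\approx\delta$.

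Let $h\neq0$. A $\psi_h$-compatible subgroup contains $h$, since $\psi_h(h)=0$. Let $H$ be any convex subgroup containing $h$. If $0\neq g\in H$, then $\psi_h(g)\in H$ by \eqref{contract}. For any $g\neq0$ with $\chi(g)\in H$, it follows that $\psi_h(g)=\chi(g)+\psi_h(\chi(g))\in H$. If $\chi(g)\notin H$, then $\psi_h(g)\notin H$ by \eqref{zeta}. So the $\psi_h$-compatible convex subgroups are the saturated ones containing $h$, and the $\psi_h$-principal ones are the $H(\gamma)$ with $\gamma\leq v_G(h)$. Finally $\psi=\psi_c-c$. By Lemma \ref{least}, the non-trivial $\psi$-compatible convex subgroups are therefore the $\psi_c$-compatible ones.
\end{proof}

\begin{Prop}\label{dalg}
Let $F\subseteq M$ be H-fields with asymptotic integration and value groups $G_F\subseteq G_M$. Assume that $M$ is differentially algebraic over $F$ and that $G_F^{<0}$ is cofinal in $G_M^{<0}$. Then $F$ and $M$ realize the same pairs $(P,Q)$.
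\end{Prop}
\begin{proof}
We view the value chain $\Gamma_F$ of $G_F$ as a subset of the value chain $\Gamma_M$ of $G_M$. The two couples have the same element $c$, and the map $\zeta$ of $M$ extends that of $F$. By Lemma \ref{classes}, it suffices to show that every class of $\Gamma_M$ meets $\Gamma_F$.

Suppose that the class of $\gamma\in\Gamma_M$ does not. By cofinality there is a non-zero $h\in G_F$ with $v_G(h)\geq\gamma$, and then $v_G(h)>\zeta^n(\gamma)$ for all $n$. Take $b\in F$ with $v(b)=\psi(h)$ and $y_0\in M$ with $v_G(v(y_0))=\gamma$, and define $y_{n+1}:=y_n^\dagger/b$. By \eqref{zeta} and induction, $v_G(v(y_n))=\zeta^n(\gamma)$. These elements are pairwise distinct and lie outside $\Gamma_F$. Hence the $v(y_n)$ are $\Z$-linearly independent modulo $G_F$, and the $y_n$ are algebraically independent over $F$. But they all lie in the differential field generated by $y_0$ over $F$, which has finite transcendence degree over $F$.
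\end{proof}

\subsection{Realizing a pair of ordered sets}

The following couple combines the shift of \cite[Example 5.21]{KL} with the couple of logarithmic transseries studied by Gehret \cite{Gehret}.

\begin{Ex}\label{couple}
Let $Q$ be a totally ordered set and $q_0\in Q$. Order $\Gamma:=Q\times\N$ by setting $(q,n)<(q',n')$ if $q>q'$, or if $q=q'$ and $n<n'$. Each $\gamma=(q,n)$ has the successor $\gamma^+:=(q,n+1)$. Choose an anti-well-ordered coinitial subset $Q_0$ of $Q$ with maximum $q_0$, and put $W:=Q_0\times\N$. Then $W$ is well-ordered and cofinal in $\Gamma$, its minimum is $\gamma_*:=(q_0,0)$, and $\gamma\in W\Leftrightarrow\gamma^+\in W$.

Let $G$ be the lexicographically ordered group of formal sums $g=\sum_\gamma g_\gamma e_\gamma$ with rational coefficients whose support is well-ordered and bounded above in $\Gamma$. Define
\[p(\gamma):=\sum_{w\in W,\ w\leq\gamma}e_w\quad\text{if }\gamma\in W,\qquad
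p(\gamma):=\Big(\sum_{w\in W,\ w\leq\gamma}e_w\Big)-e_{\gamma^+}\quad\text{if }\gamma\notin W,\]
and put $\psi(g):=p(v_G(g))$ for $g\neq0$.
\end{Ex}

\begin{Lem}\label{couplelem}
The pair $(G,\psi)$ of Example \ref{couple} is an asymptotic couple of Hardy type with asymptotic integration, and it realizes $(\{q\in Q\mid q\geq q_0\},Q)$.
\end{Lem}
\begin{proof}
Whether or not $\gamma\in W$, we have
\[p(\delta)-p(\gamma)\in e_{\gamma^+}+G_{\gamma^+}\qquad\text{for all }\delta>\gamma.\]
So $p$ is strictly increasing, and $\psi$ is a valuation equivalent to $v_G$. If $\psi(g)>\psi(h)$, then $\psi(g)-\psi(h)$ lies in $G_{v_G(h)}$ and is thus smaller than $|h|$. This proves \eqref{AC}.

Let $a\in G$, and choose $w\in W$ above the support of $a$. The coefficient of $a-p(w)$ at $w$ is $-1$, so $\gamma:=v_G(a-p(w))\leq w$. As $p(w)-p(\gamma)\in G_\gamma$, we get $v_G(a-p(\gamma))=\gamma$, hence $D_G(a-p(\gamma))=a$. So the couple has asymptotic integration.

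The element $p(\gamma)-p(\gamma^+)$ has natural valuation $\gamma^+$, so it equals $\chi(e_\gamma)$. Thus $\zeta(\gamma)=\gamma^+$, and the classes of $\approx$ are the sets $\{q\}\times\N$. Since $p(\gamma_*)=e_{\gamma_*}$, we have $c=-e_{\gamma_*}$. We conclude by Lemma \ref{classes}.
\end{proof}

An H-field is called \textbf{closed} if it is Liouville closed, $\omega$-free and newtonian. We refer to \cite{ADH} for these notions, since we only use them through the following results.
\begin{enumerate}
\item[(F1)] An H-field with asymptotic integration is $\omega$-free if it is a union of H-subfields in each of which $\Psi$ has a maximum \cite[Corollary 11.7.15]{ADH}.
\item[(F2)] Every $\omega$-free H-field $F$ has a closed H-field extension which is differentially algebraic over $F$ and whose constant field is a real closure of that of $F$ \cite[Corollary 14.5.10]{ADH}.
\item[(F3)] If $M$ is a differentially algebraic H-field extension of an $\omega$-free H-field $F$, then $G_F^{<0}$ is cofinal in $G_M^{<0}$ (\cite[Section 13.6]{ADH}; see also \cite[Section 3]{ADHgaps}).
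\item[(F4)] A closed H-field in which $v(a)>0$ implies $v(D(a))>0$ is elementarily equivalent to $\T$ \cite[Section 16.6]{ADH}.
\end{enumerate}
Closed H-fields have surjective derivations, hence asymptotic integration. We can now answer Question \ref{q3}.

\begin{Thm}\label{mainC}
Let $Q$ be a totally ordered set, $P$ a final segment of $Q$ and $k$ a real closed field. The following are equivalent:
\begin{enumerate}[(1)]
\item $P$ has a least element.
\item $(P,Q)$ is realized by a pre-differential-valued field with asymptotic integration.
\item $(P,Q)$ is realized by an H-field $k((G))$ whose derivation is strongly linear, surjective and of Hardy type.
\item $(P,Q)$ is realized by a closed H-field with constant field $k$ which is elementarily equivalent to $\T$.
\end{enumerate}
\end{Thm}
\begin{proof}
Each of (3) and (4) implies (2), and (2) implies (1) by Lemma \ref{least}. Assume (1), and take the couple $(G,\psi)$ of Example \ref{couple} with $q_0:=\min P$. Since $p$ is strictly increasing,
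\[L(g):=-\sum_\gamma g_\gamma t^{p(\gamma)}\]
is a lift of $\psi$, and $L(g)>0$ for $g<0$. Proposition \ref{derivation} and Lemma \ref{couplelem} give (3).

For $w\in W$, let $G(w)$ be the group of all $g\in G$ whose support has no element greater than $w$. If $\gamma\leq w$, then $p(\gamma)\in G(w)$: this is clear for $\gamma\in W$, and otherwise $\gamma<w$, so that $\gamma^+\leq w$. By \eqref{formula}, $k((G(w)))$ is therefore an H-subfield of $k((G))$, and its set $\Psi$ has the maximum $p(w)$. The increasing union
\[F:=\bigcup_{w\in W}k((G(w)))\]
is an H-field with constant field $k$ and asymptotic couple $(G,\psi)$. It is $\omega$-free by (F1). Let $M$ be the closed extension of $F$ given by (F2); its constant field is $k$. By (F3) and Proposition \ref{dalg}, $M$ realizes $(P,Q)$. Finally, if $a\in M$ and $v(a)>0$, then $v(D(a))>\psi(e_{\gamma_*})=e_{\gamma_*}>0$. So $M$ is elementarily equivalent to $\T$ by (F4), which proves (4).
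\end{proof}

\begin{Rem}
Thus \cite[Theorem 5.23]{KL} remains true with asymptotic integration when $P$ is a principal final segment of $Q$, and it fails when $P=Q$ has no least element. In particular, every non-empty totally ordered set is the principal unfolded differential rank of a model of the theory of $\T$ with constant field $\R$. It is the principal differential rank of such a model if and only if it has a least element.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{AD02} M. Aschenbrenner and L. van den Dries, \emph{H-fields and their Liouville extensions}, Math. Z. 242, 543--588, 2002.
\bibitem{AD05} M. Aschenbrenner and L. van den Dries, \emph{Liouville closed H-fields}, J. Pure Appl. Algebra 197, 83--139, 2005.
\bibitem{AD25} M. Aschenbrenner and L. van den Dries, \emph{Short Hardy fields}, arXiv:2508.06161, 2025.
\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Studies 195, Princeton University Press, 2017.
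\bibitem{ADHgaps} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Filling gaps in Hardy fields}, arXiv:2308.02446, 2023.
\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Concerning similarity transformations of linearly ordered sets}, Bull. Amer. Math. Soc. 46, 322--326, 1940.
\bibitem{Gehret} A. Gehret, \emph{The asymptotic couple of the field of logarithmic transseries}, J. Algebra 470, 1--36, 2017.
\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{FVK} F.-V. Kuhlmann, \emph{Maps on ultrametric spaces, Hensel's Lemma, and differential equations over valued fields}, Comm. Algebra 39, 1730--1776, 2011.
\bibitem{Kuhlmann} S. Kuhlmann, \emph{Ordered Exponential Fields}, Fields Institute Monographs 12, Amer. Math. Soc., 2000.
\bibitem{KL} S. Kuhlmann and G. Leh\'ericy, \emph{The differential rank of a differential-valued field}, arXiv:1707.09493.
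\bibitem{KM} S. Kuhlmann and M. Matusinski, \emph{Hardy type derivations on generalized series fields}, J. Algebra 351, 185--203, 2012.
\bibitem{Ros79} M. Rosenlicht, \emph{On the value group of a differential valuation}, Amer. J. Math. 101, 258--266, 1979.
\bibitem{Ros80} M. Rosenlicht, \emph{Differential valuations}, Pacific J. Math. 86, 301--319, 1980.
\bibitem{Ros81} M. Rosenlicht, \emph{On the value group of a differential valuation II}, Amer. J. Math. 103, 977--996, 1981.
\end{thebibliography}
\end{document}
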